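\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A local-to-global principle for $K$-closedness]{A local-to-global principle for $K$-closedness of noncommutative martingale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the adapted sequences whose $n$-th term lies in a prescribed bimodule $X_n$. For $0<p\le2\le q\le\infty$, $p\neq q$, we prove that they form a $K$-closed subcouple of $(L_p(\M,\ell_2),L_q(\M,\ell_2))$ if and only if the $X_n$ are uniformly $K$-closed. This holds for column, row and mixed norms, and the range of exponents is optimal. It extends Moyart's theorem on martingale Hardy spaces to arbitrary bimodules and to $p<1$. We deduce that for $p<1<q$ the Hardy couple $(H_p,H_q)$ is $K$-closed exactly when the filtration is regular. We also show that Moyart's theorem for two filtrations fails at its missing endpoint $p=1$.
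\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Jones \cite{J} says that the $K$-functional of an analytic function is the same, up to a constant, in $(H_1,H_\infty)$ and in $(L_1,L_\infty)$. In Pisier's terminology \cite{P}, the first couple is $K$-closed in the second. Bourgain \cite{B} found a real variable approach to this theorem, and Moyart \cite{M1} adapted it to a semifinite von Neumann algebra $\M$ with a filtration $(\M_n)$. Let $H_p(\M)$ be the space of martingale difference sequences in the column, row or mixed space $L_p(\M,\ell_2)$. Answering a question of Randrianantoanina \cite{R1}, Moyart proved that $(H_p(\M),H_q(\M))$ is $K$-closed for $1\le p,q\le\infty$. He derived this from general results on the ranges of certain projections built from one or two filtrations.

That method needs a projection, and it does not reach $p<1$. The later papers \cite{M2,M3}, on the complex method and on the semicommutative setting, also concern projections and exponents $p\ge1$. Below $1$, Randrianantoanina \cite{R1} proved $K$-closedness for adapted sequences and conditioned Hardy spaces in the column and row settings. For $H_p$ itself, interpolation with $H_\infty$ is known to fail for some commutative filtrations when $p<1$, while there are positive results for regular ones; see \cite{JJ,X} and the introduction of \cite{R2}.

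Our main result is that $K$-closedness can be tested one step at a time. Let $X_n\subset L_0(\M_n)$ be an $\M_{n-1}$-bimodule, and let $0<p\le2\le q\le\infty$, $p\ne q$. Theorem \ref{B} states that the sequences with $x_n\in X_n$ form a $K$-closed subcouple of $(L_p(\M,\ell_2),L_q(\M,\ell_2))$ if and only if the couples $(X_n\cap L_p,X_n\cap L_q)$ are uniformly $K$-closed. No projection and no cancellation are assumed. The equivalence is false for every other pair $p<q$ (Proposition \ref{range}). Theorem \ref{A} is the corresponding statement for martingales in $L_p(\M)$, $p\ge1$. For the Hardy spaces with $p=1$, the one-step condition is trivial, because conditional expectations are contractive.

We then examine the restrictions on the exponents in \cite{M1}.
\begin{enumerate}
\item For adapted sequences there is none. $K$-closedness holds for every filtration and all $0<p<q\le\infty$, also in the mixed setting (Theorem \ref{ad}).
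\item For Hardy spaces and $p<1<q$, $K$-closedness holds if and only if the filtration is regular. It then holds for all exponents (Theorem \ref{H}).
\item In the theorem on two commuting filtrations \cite[Example 2]{M1}, the restriction $p>1$ cannot be removed (Theorem \ref{two}).
\end{enumerate}

Several ideas are borrowed. Theorem \ref{A} combines Pisier's use of duality with a variant of Gundy's decomposition \cite{PR,R0}, based on Cuculescu's projections \cite{C}. The passage from martingales to sequences follows \cite{M1}. The treatment of terms with small support is Bourgain's, and the final iteration is of Wolff type, as in \cite{KX}. The main additional tool is a two-sided stopping construction controlled by a logarithmic potential (Lemma \ref{stop}). It uses no conditional expectation, which is why it is available for $p<1$.

Section 1 fixes the notation and collects elementary estimates. The two local-to-global theorems are proved in Section 2. Their consequences and the counterexamples are in Section 3.

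\section{Preliminaries}

We first describe the subspaces to be studied, and then the sequence spaces that contain them. Unless otherwise stated, implicit constants depend only on the exponents.

\subsection{Filtrations and $K$-closedness}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L_0(\M)$ be the algebra of $\tau$-measurable operators. We refer to \cite{FK} for the singular values $\mu_t$. We write $\rk v$ for the trace of the support of $|v|$. If $\|v-v'\|_\infty\le\lambda$, then $\tau(1_{(\lambda,\infty)}(|v|))\le\rk v'$. The map $v\mapsto\tau\log(1+|v|)$ is subadditive \cite[Theorem 4.7]{FK}, and hence so is
\[\ell(v):=\rk v+\tau\log(1+|v|).\]

Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras with weak*-dense union and trace preserving conditional expectations $\EE_n$. Put $\M_0=\mathbb C1$, $\EE_0=0$, $\DD_n=\EE_n-\EE_{n-1}$ and $dv_n=\DD_nv$.

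\begin{defi}
Let $0<p<q\le\infty$. A linear space $X$ of operators, or of sequences, is \emph{$K(p,q)$-complemented} with constant $A\ge1$ if the following holds. Whenever $x\in X$ and $x=y+z$ with $y\in L_p$, $z\in L_q$, there are $y',z'\in X$ with
\[x=y'+z',\qquad\|y'\|_p\le A\|y\|_p,\qquad\|z'\|_q\le A\|z\|_q.\]
\end{defi}

This implies that $(X\cap L_p,X\cap L_q)$ is \emph{$K$-closed}: its $K$-functional $\inf_{x=y+z}\|y\|_p+t\|z\|_q$ is dominated by that of $(L_p,L_q)$. The converse holds when $X=X\cap L_p+X\cap L_q$, by taking $t=\|y\|_p/\|z\|_q$. To check the definition we may assume $\|y\|_p=\|z\|_q=1$, after multiplying $x$ and $\tau$ by suitable constants.

Given $q\ge2$, a sequence $(X_n)$ is \emph{admissible} if each $X_n$ is a linear subspace of $L_0(\M_n)$ with $\M_{n-1}X_n\M_{n-1}\subset X_n$, and $X_n\cap L_q$ is closed in $L_q$ (weak*-closed if $q=\infty$). Complementation of $X_n$ always refers to the Lebesgue spaces of $\M_n$.

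\subsection{Column, row and mixed spaces}

For a sequence $x=(x_n)$, let $S_c(x)=(\sum x_n^*x_n)^{1/2}$ and $S_r(x)=S_c(x^*)$. The column and row spaces have quasi-norms $\|S_c(x)\|_p$ and $\|S_r(x)\|_p$. The mixed space is their sum for $p<2$ and their intersection for $p\ge2$. We write $L_p(\M,\ell_2)$ and $\|x\|_p$ in all three settings. The row setting follows from the column setting by taking adjoints, so we omit it from the proofs. With $[x]_p=(\sum\|x_n\|_p^p)^{1/p}$, we have
\begin{equation}\label{diag}
\|x\|_p\le[x]_p\quad(p\le2),\qquad[x]_q\le\|x\|_q\quad(q\ge2).
\end{equation}

In the column setting let $\N=B(\ell_2)$, with matrix units $(\mathsf e_{ij})_{i,j\ge0}$, and let $\xi_n=\mathsf e_{n0}$. In the mixed setting let $\N$ be the von Neumann algebra of the free group on generators $\xi_1,\xi_2,\dots$. Put $\T=\M\bar\otimes\N$ and $Tx=\sum x_n\otimes\xi_n$. We use two known facts.
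\begin{itemize}
\item $\|Tx\|_p\approx\|x\|_p$ for $0<p\le\infty$.
\item For $1\le p\le\infty$, the coefficient map $\kappa$, given by $\kappa_n=\mathrm{id}\otimes\tau_\N(\xi_n^*\,\cdot\,)$, is bounded from $L_p(\T)$ to $L_p(\M,\ell_2)$, and $\kappa T=\mathrm{id}$.
\end{itemize}
For columns they are immediate. In the mixed setting they are the free Khintchine inequalities; see \cite{HP} and \cite[Lemma 3.1]{M1} for $p\ge1$, and \cite{PRi} for $p<1$.

For a projection $e\in\M$, let $R_ex$ be $(x_n(1-e))$ in the column setting and $((1-e)x_n(1-e))$ in the mixed setting. This map is contractive for every $\|\cdot\|_p$.

\begin{lemm}\label{holder}
Let $0<p\le r\le q\le\infty$, with $1/r=(1-\theta)/p+\theta/q$ and $0\le\theta\le1$.
\begin{enumerate}
\item[(a)] $\|x-R_ex\|_p\lesssim\tau(e)^{1/p-1/r}\|x\|_r$.
\item[(b)] $\|x\|_r\lesssim\|x\|_p^{1-\theta}\|x\|_q^\theta$.
\item[(c)] If $x=y+z$, then $\|x\|_q\lesssim\|y\|_p+\|z\|_q+\|x\|_\infty$.
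\end{enumerate}
\end{lemm}
\begin{proof}
Apply $T$. Since $\rk T(x-R_ex)\le2\tau(e)$, (a) and (b) are H\"older's inequality. For (c), bound $\mu_t(Tx)$ by $\|Tx\|_\infty$ for $t\le2$, and by $\mu_{t/2}(Ty)+\mu_{t/2}(Tz)$ for $t>2$.
\end{proof}

The part of a sequence above height $1$ will be measured by
\[\Lambda(x):=\inf\big\{\ell(S_c(a))+\ell(S_r(b))\ \mid\ x=a+b+z,\ \|z\|_\infty\le1\big\},\]
where $b=0$ in the column setting. The function $\lambda\mapsto\Lambda(x/\lambda)$ is nonincreasing, and
\begin{equation}\label{sub}
\Lambda((x+x')/2)\le\Lambda(x)+\Lambda(x').
\end{equation}

\begin{lemm}\label{size}
Let $0<p\le r\le q\le\infty$ with $r<\infty$.
\begin{enumerate}
\item[(a)] If $\Lambda(x)<\delta$, there is a projection $e$ with $\tau(e)\le\delta$ and $\|R_ex\|_\infty\le1$.
\item[(b)] $\int_0^\infty\lambda^{r-1}\Lambda(x/\lambda)\,d\lambda\lesssim\|x\|_r^r$. In particular $\Lambda(x/\lambda)\lesssim\lambda^{-r}\|x\|_r^r$.
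\item[(c)] If $\|x\|_r\le1$ and $\lambda>0$, then $x=y+z$ with $\|y\|_p\lesssim\lambda^{1-r/p}$ and $\|z\|_q\lesssim\lambda^{1-r/q}$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (a), take the join of the supports of $S_c(a)$ and $S_r(b)$.

For (b), note that for $S\ge0$,
\[\int_0^\infty\lambda^{r-1}\ell\big(\lambda^{-1}S1_{(\lambda,\infty)}(S)\big)\,d\lambda=c_r\|S\|_r^r.\]
Let $e=1_{(\lambda,\infty)}(S_c(x))$. In the column setting, use $x=xe+x(1-e)$. In the mixed setting, use $x=xe+b+(1-f)x(1-e)$ with $b=fx(1-e)$ and $f$ chosen as follows. If $r\ge2$, take $f=1_{(\lambda,\infty)}(S_r(x))$. If $r<2$, then by \eqref{sub} and symmetry it suffices to bound the integral by $\|S_c(x)\|_r^r$. Take $f=1_{(\lambda,\infty)}(S_r(x(1-e)))$. Then $\ell(S_r(b)/\lambda)\le2\lambda^{-2}\tau(S_c(x)^2(1-e))$, which contributes at most $\frac2{2-r}\|S_c(x)\|_r^r$.

For (c), apply (a) and (b) to $x/\lambda$, put $z=R_ex$, and use Lemma \ref{holder}.
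\end{proof}

\begin{lemm}\label{reit}
A $K(p,\infty)$-complemented space of sequences is $K(r,s)$-complemented whenever $p\le r<s\le\infty$.
\end{lemm}
\begin{proof}
Let $x=y+z$ belong to the space, with $\|y\|_r,\|z\|_s\le1$. By \eqref{sub} and Lemma \ref{size}, there is $e$ with $\tau(e)\lesssim1$ and $\|R_ex\|_\infty\le2$. Lemma \ref{holder} bounds $\|x-R_ex\|_p$, $\|x-R_ex\|_r$ and $\|R_ex\|_s$. By hypothesis $x=y'+z'$ within the space, with $\|y'\|_p,\|z'\|_\infty\lesssim A$. The sequence $z'-R_ex=(x-R_ex)-y'$ is controlled in $L_p$ and $L_\infty$, hence in $L_r$ and $L_s$. Thus $\|y'\|_r,\|z'\|_s\lesssim A$.
\end{proof}

\section{Main results}

We prove two theorems. The first is also a step towards the second.

\begin{theo}\label{A}
Let $1\le p\le2\le q\le\infty$ with $p\ne q$. Let $(X_n)$ be admissible, with $X_n\subset\DD_n(L_1+L_\infty)$. Then
\[X=\{x\in(L_1+L_\infty)(\M)\ \mid\ dx_n\in X_n\text{ for all }n\}\]
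is $K(p,q)$-complemented if and only if the $X_n$ are, with a common constant $A$. In that case $X$ has constant $CA$, where $C$ is absolute.
\end{theo}

\begin{theo}\label{B}
Let $0<p\le2\le q\le\infty$ with $p\ne q$, and let $(X_n)$ be admissible. In each of the column, row and mixed settings,
\[\X=\{(x_n)\ \mid\ x_n\in X_n\text{ for all }n\}\]
is $K(p,q)$-complemented if and only if the $X_n$ are, with a common constant $A$. In that case the constant of $\X$ depends only on $p,q,A$.
\end{theo}

In both theorems, necessity follows by decomposing an element with only one nonzero term. Replacing $X_n$ by $X_n\cap L_p+X_n\cap L_q$ gives the same equivalences for $K$-closedness. Examples 1 and 3 of \cite{M1} are instances of the spaces in Theorem \ref{A} in which the $X_n$ are ranges of uniformly bounded projections.

\subsection{Martingales in Lebesgue spaces}

In this paragraph, implicit constants are absolute. We need a form of Gundy's decomposition that handles two operators with the same projections.

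\begin{lemm}\label{gundy}
Let $\|y\|_1,\|g\|_1\le1$. There are decreasing projections $e_n\in\M_n$, $e_0=1$, such that the following hold for every contraction $k\in\M$.
\begin{enumerate}
\item[(i)] Both $\sum_n\|(1-e_{n-1})dk_n\|_2^2$ and $\sum_n\|dk_n(1-e_{n-1})\|_2^2$ are at most $4$.
\item[(ii)] For $v\in\{y,g\}$ we have $e_{n-1}dv_ne_{n-1}=s_n+r_n$, where $s_n,r_n\in e_{n-1}L_1(\M_n)e_{n-1}$ do not depend on $k$, and
\[[s]_\infty+[s]_2+\sup_N\Big|\sum_{n\le N}\tau(s_ndk_n)\Big|\lesssim1,\qquad[r]_\sigma\le\|v\|_\sigma+8\quad(1\le\sigma\le2).\]
\end{enumerate}
\end{lemm}
\begin{proof}
Put $a=|y|+|y^*|+|g|+|g^*|$ and $a_n=\EE_na$. Define $\pi_n=1_{(1,\infty)}(e_{n-1}a_ne_{n-1})$ and $e_n=e_{n-1}-\pi_n$. Then $e_na_ne_n\le1$, $\pi_na_n\pi_n\ge\pi_n$, and
\[\sum\tau(\pi_n)\le\sum\tau(\pi_na_n)=\sum\tau(\pi_na)\le4.\]
The first sum in (i) equals $\sum_j\sum_{n>j}\|\DD_n(\pi_jk)\|_2^2\le\sum_j\tau(\pi_j)$. The second is symmetric.

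Let $v_n=\EE_nv$. The matrix $\left(\begin{smallmatrix}a_n&v_n\\v_n^*&a_n\end{smallmatrix}\right)$ is positive, so $v_n=a_n^{1/2}u_na_n^{1/2}$ for a contraction $u_n$. Hence $t_n=e_nv_ne_n$ has norm at most $1$ in both $L_\infty$ and $L_1$. Put
\[s_n=t_n-t_{n-1},\qquad r_n=\pi_nv_n\pi_n+\pi_nv_ne_n+e_nv_n\pi_n.\]
We have $\sum\|\pi_nv_n\pi_n\|_\sigma^\sigma\le\sum\|\pi_nv\pi_n\|_\sigma^\sigma\le\|v\|_\sigma^\sigma$. Moreover
\[\|\pi_nv_ne_n\|_\sigma^\sigma\le\tau\big((\pi_na_n\pi_n)^{\sigma/2}\big)\le\tau(\pi_na_n),\]
and likewise for $e_nv_n\pi_n$. This gives the bound on $[r]_\sigma$.

Since $s_n+r_n$ is a martingale difference, it is orthogonal to $t_{n-1}$. Expanding $\|t_n\|_2^2$ therefore gives
\[\sum_{n\le N}\|s_n\|_2^2=\|t_N\|_2^2+2\operatorname{Re}\sum_{n\le N}\tau(t_{n-1}^*r_n)\le19.\]
For the same reason, $\sum_{n\le N}\tau(s_ndk_n)=\tau(t_Nk)+\sum_{n\le N}\tau(r_n(k-dk_n))$. This has modulus at most $28$.
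\end{proof}

Theorem \ref{A} is case (a) of the next proposition. Case (b) needs no complementation hypothesis and will be used for sequences.

\begin{prop}\label{core}
Let $p,q,X_n,X$ be as in Theorem \ref{A}. Let $x=y+z\in X$, with $\|y\|_p\le\alpha$ and $\|z\|_q\le\beta$. Assume that either
\begin{enumerate}
\item[(a)] all $X_n$ are $K(p,q)$-complemented with constant $A$, or
\item[(b)] $[dx]_q\le\beta$, in which case we put $A=1$.
\end{enumerate}
Then $x=y'+z'$ with $y',z'\in X$, $\|y'\|_p\lesssim A\alpha$ and $\|z'\|_q\lesssim A\beta$.
\end{prop}
\begin{proof}
We may assume $\alpha=\beta=1$. Cut $y$ and $z$ at height $1$ by spectral projections, group the two large parts and the two small parts, and divide by $2$. We may then assume
\[\|y\|_1,\ \|y\|_p,\ \|z\|_q,\ \|z\|_\infty\le1.\]
It suffices to find $u$ with $z+u\in X$ and $\|u\|_p,\|u\|_q\lesssim A$.

In $L_q$, the unit ball of $L_p\cap L_q$ is weak*-compact and $X\cap L_q$ is weak*-closed. By the Hahn--Banach theorem, it is enough to prove $|\tau(zh)|\lesssim A\|h\|_{L_{q'}+L_{p'}}$ for every $h\in L_{q'}$ annihilating $X\cap L_q$. Cutting as before, we may assume $h=g+f$ with
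\[\|g\|_1,\ \|g\|_{q'},\ \|f\|_{p'},\ \|f\|_\infty\le1.\]
Now $|\tau(zg)|\le1$, and $\EE_Nf\to f$ in $L_{q'}$. So we must show that, for every $N$,
\begin{equation}\label{goal}
\Big|\sum_{n\le N}\tau(dz_ndf_n)\Big|\lesssim A.
\end{equation}

Lemma \ref{gundy} gives sequences $s,r$ for $y$ and $s',r'$ for $g$. Put
\[m_n=e_{n-1}dz_ne_{n-1}+s_n,\qquad m'_n=e_{n-1}df_ne_{n-1}+s'_n.\]
Then $m_n+r_n=e_{n-1}dx_ne_{n-1}\in X_n$ and $m'_n+r'_n=e_{n-1}dh_ne_{n-1}$. By interpolation, $[dk]_\sigma\le2\|k\|_\sigma$ for $\sigma\ge2$. Hence
\[[m]_q+[r]_p+[m']_{p'}+[r']_{q'}\lesssim1.\]

There are $c_n=e_{n-1}c_ne_{n-1}$ with $m_n+c_n\in X_n$ and $[c]_p+[c]_q\lesssim A$. Indeed, in case (b) take $c_n=r_n$. In case (a), decompose $r_n+m_n=y'_n+z'_n$ in $X_n$, compress both terms by $e_{n-1}$, and take $c_n=r_n-y'_n=z'_n-m_n$.

The martingale difference $m_n+c_n$ belongs to $X\cap L_q$. Therefore
\[0=\tau((m_n+c_n)h)=\tau\big((m_n+c_n)(m'_n+r'_n)\big),\]
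and so
\[\sum_n|\tau(m_nm'_n)|\le[c]_p[m']_{p'}+[m+c]_q[r']_{q'}\lesssim A.\]
On the other hand,
\[\tau(m_nm'_n)=\tau(e_{n-1}dz_ne_{n-1}df_n)+\tau(s_ndf_n)+\tau(s'_ndz_n)+\tau(s_ns'_n).\]
The last three terms have bounded partial sums by Lemma \ref{gundy}(ii). The first differs from $\tau(dz_ndf_n)$ by at most
\[\|(1-e_{n-1})dz_n\|_2\|df_n(1-e_{n-1})\|_2+\|dz_n(1-e_{n-1})\|_2\|(1-e_{n-1})df_n\|_2.\]
By Lemma \ref{gundy}(i), these errors sum to at most $8$. This proves \eqref{goal}.
\end{proof}

\subsection{Stopping without conditional expectations}

Let $(x_n)$ be self-adjoint measurable operators in some semifinite algebra. A \emph{weight} for $x$ is a measurable operator $w\ge1$ such that $\Delta(w):=\tau\log w<\infty$ and
\[x_n=w^{1/2}u_nw^{1/2},\qquad\sum_nu_n^2\le1.\]
Starting from $e_0=1$, define recursively
\begin{equation}\label{rec}
\begin{aligned}
f_n&=1_{(4,\infty)}(|e_{n-1}x_ne_{n-1}|),&e'_n&=e_{n-1}-f_n,&b_n&=e'_nx_ne'_n,\\
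V_n&=b_1^2+\dots+b_n^2,&\pi_n&=1_{(16,\infty)}(e'_nV_ne'_n),&e_n&=e'_n-\pi_n.
\end{aligned}
\end{equation}
With $j_n=f_nx_nf_n$, we have $e_{n-1}x_ne_{n-1}=b_n+j_n$ and
\begin{equation}\label{bounds}
\|b_n\|_\infty\le4,\qquad e_nV_ne_n\le16,\qquad e'_nV_ne'_n\le32.
\end{equation}
The construction involves only $x_1,\dots,x_n$ at step $n$. The weight enters only in its analysis.

\begin{lemm}\label{stop}
Let $w$ be a weight for $x$. There are self-adjoint $z_n$ with $\sum z_n^2\le1$ and
\[\tau\Big(1-\bigwedge_ne_n\Big)+\sum_n\|b_n-z_n\|_2^2\lesssim\Delta(w).\]
Moreover, if $\lambda\ge1$ and $w_\lambda$ is a weight for $x/\lambda$, then
\[\sum_n\tau\big(1_{(4\lambda,\infty)}(|j_n|)\big)\le8\Delta(w_\lambda).\]
\end{lemm}
\begin{proof}
Write $\Delta=\Delta(w)$. For a projection $e$, let $g(e)$ be the inverse of $ewe$ in the corner of $e$, and put $h(e)=e-g(e)$. Both lie between $0$ and $e$.

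The operator $\hat e=w^{1/2}g(e)w^{1/2}$ is a self-adjoint idempotent, and it is the left support of $w^{1/2}e$. Since $1-\hat e=(1-\hat e)w^{1/2}(1-e)w^{-1/2}$, we have $\tau(1-\hat e)\le\tau(1-e)$. Also $\hat e$, and hence $g(e)$, increases with $e$. It follows that
\begin{equation}\label{mono}
e'h(e)e'\le h(e')\qquad(e'\le e).
\end{equation}

\emph{Step 1: the potential.} Let $v=w-1$ and $\Phi(e)=\tau\log(1+v^{1/2}ev^{1/2})$. Given a projection $\pi\le e$, put
\[U=1+v^{1/2}ev^{1/2},\qquad D=v^{1/2}\pi v^{1/2}.\]
The resolvent identity gives $(U-D+t)^{-1}-(U+t)^{-1}\ge(U+t)^{-1}D(U+t)^{-1}$. Taking traces and integrating over $t>0$, we obtain Klein's inequality in the form
\[\Phi(e)-\Phi(e-\pi)\ge\tau(\pi v^{1/2}U^{-1}v^{1/2}\pi)=\tau(\pi h(e)).\]
The equality holds because $ev^{1/2}U^{-1}v^{1/2}e=eve(1+eve)^{-1}=h(e)$. Summing along the chain $1=e_0\ge e'_1\ge e_1\ge\dots\ge e_N\ge0$ gives
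\begin{equation}\label{pot}
\sum_{n\le N}\tau(f_nh(e_{n-1}))+\sum_{n\le N}\tau(\pi_nh(e'_n))+\tau(h(e_N))\le\Delta.
\end{equation}

\emph{Step 2: large jumps.} Fix $e$ and $n$. Write $g=g(e)$, $h=h(e)$, $c=ex_ne$ and $f=1_{(4,\infty)}(|c|)$. We claim that
\begin{equation}\label{jump}
\tau(f)\le8\tau(fh).
\end{equation}
Let $f'=f1_{[0,1/4]}(fhf)$. Then $\tau(f-f')\le4\tau(fh)$ and $\|hf'\|_\infty^2\le1/4$. As $gwg=g$, we have $\|gcg\|_\infty\le1$. Put $a=fgf$. Since $f$ commutes with $c$,
\[fgcgf=aca+fh(e-f)c(e-f)hf.\]
Hence $\|f'acaf'\|_\infty\le2$. The operator $a$ commutes with $f'$ and $af'\ge\frac34f'$, so $\|f'cf'\|_\infty\le32/9<4$. Therefore
\[\tau(f)\le\rk(cf-f'cf')\le2\tau(f-f'),\]
which proves \eqref{jump}.

By \eqref{pot} and \eqref{jump}, $\sum\tau(f_n)\le8\Delta$. Now apply \eqref{jump} to $x/\lambda$ and $w_\lambda$, with $e=e_{n-1}$. The corresponding projection is $1_{(4\lambda,\infty)}(|j_n|)\le f_n$. Inequality \eqref{pot} holds for $w_\lambda$ along the same chain, so the last assertion of the lemma follows.

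\emph{Step 3: small jumps.} Put $h_n=h(e'_n)$ and $\theta_n=\tau(h(e_n)V_n)$, with $V_0=0$. The operator $h(e_{n-1})-e'_nh(e_{n-1})e'_n$ lies in the corner of $e_{n-1}$ and has $L_1$-norm at most $2\tau(f_n)$. By \eqref{bounds} and \eqref{mono},
\[\theta_{n-1}\le\tau(h_nV_{n-1})+32\tau(f_n).\]
Since $\pi_n$ commutes with $e'_nV_ne'_n$, the same two facts give
\[\tau(h_nV_n)\le\theta_n+32\tau(\pi_nh_n).\]
Add these inequalities and sum over $n\le N$. Using $\theta_N\le16\tau(h(e_N))$, \eqref{jump} and \eqref{pot}, we get
\begin{equation}\label{energy}
\sum_n\|h_nb_n\|_2^2\le\sum_n\tau(h_nb_n^2)\le256\Delta.
\end{equation}

\emph{Step 4: conclusion.} Put $g_n=g(e'_n)$, $P_n=w^{1/2}g_nw^{1/2}$ and $z_n=w^{-1/2}u_nw^{-1/2}$. Then $\sum z_n^2\le1$ and
\[b_n=w^{-1/2}P_nu_nP_nw^{-1/2}+h_nb_n+g_nb_nh_n.\]
The projections $P_n$ decrease, so
\[\sum_{n\le N}\|u_n-P_nu_nP_n\|_2^2\le2\tau\Big((1-P_N)\sum_nu_n^2\Big)\le2\tau(1-e'_N).\]
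Together with \eqref{energy}, this gives
\begin{equation}\label{err}
\eta_N:=\Big(\sum_{n\le N}\|b_n-z_n\|_2^2\Big)^{1/2}\le\sqrt{2\tau(1-e'_N)}+32\sqrt\Delta.
\end{equation}

Let $t_N=\sum_{n\le N}\tau(\pi_n)$. If $t_{N-1}$ is finite, so is $\eta_N$. The column $(b_ne'_N)_{n\le N}$ is then a contraction plus an element of $L_2$, so $\tau(\pi_N)$ is finite. By induction every $t_N$ is finite. Next, $16t_N\le\tau((\pi_1+\dots+\pi_N)V_N)$ and $\tau(1-e'_N)\le t_N+8\Delta$. Thus
\[4\sqrt{t_N}\le\sqrt{t_N}+\eta_N\le(1+\sqrt2)\sqrt{t_N}+36\sqrt\Delta.\]
Hence $t_N\lesssim\Delta$, and \eqref{err} completes the proof.
\end{proof}

We return to the column and mixed settings. A sequence is \emph{adapted} if $x_n\in L_0(\M_n)$ for all $n$.

\begin{prop}\label{dec}
Let $0<p<q\le\infty$. Let $x$ be adapted, and suppose that $x=y+z$ with $\|y\|_p,\|z\|_q\le1$. There are adapted sequences $b,j$ and a projection $e\in\M$ such that
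\[b_n+j_n\in\M_{n-1}x_n\M_{n-1},\qquad R_eb=R_ex,\qquad R_ej=0,\]
and
\[\tau(e)+[j]_p+[b]_\infty+\|b-R_ex\|_2+\|R_ex\|_q\lesssim1.\]
\end{prop}
\begin{proof}
Divide $x,y,z$ by $6$. By \eqref{sub} and Lemma \ref{size}(b),
\begin{equation}\label{L}
\Lambda(3x)+\int_1^\infty\lambda^{p-1}\Lambda(3x/\lambda)\,d\lambda\lesssim1.
\end{equation}
Let $k(n)=n$ in the column setting and $k(n)=1$ in the mixed setting. In $\M\bar\otimes B(\ell_2)$, put
\[\tilde x_n=x_n\otimes\mathsf e_{k(n)0}+x_n^*\otimes\mathsf e_{0k(n)}.\]
For every sequence $c$ we have $\|\sum\tilde c_n^2\|_\infty=\|c\|_\infty^2$.

We claim that if $\Lambda(3x)<\delta$, then $\tilde x$ has a weight with $\Delta(w)\le2\delta$. Write $3x=a+a'+c$, where $\|c\|_\infty\le1$ and $\ell(S_c(a))+\ell(S_r(a'))<\delta$. Put
\[A_n=a_n\otimes\mathsf e_{k(n)0}+(a'_n)^*\otimes\mathsf e_{0k(n)}.\]
Then $3\tilde x_n=\tilde c_n+A_n+A_n^*$, and $S=S_c(A)$ satisfies $\ell(S)<\delta$. By polar decomposition, $A_n=B_nS$, where $\sum B_n^*B_n$ is the support of $S$. Set
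\[w=1+S^2+\sum_nB_nB_n^*.\]
Then $\Delta(w)\le\tau\log(1+S^2)+\rk S\le2\delta$. The sequence $(w^{-1/2}B_nSw^{-1/2})$ is a contraction both as a column and as a row. So $(w^{-1/2}\tilde x_nw^{-1/2})$ is a contraction as a column, which proves the claim. The claim applies equally to $x/\lambda$.

Apply Lemma \ref{stop} to $\tilde x$. By induction, the projections at step $n$ of \eqref{rec} are diagonal matrices with entries in $\M_n$. In the column setting, the $(n,n)$ entry of $e_{n-1}$ is $1$. Let $b_n,j_n$ now denote the $(k(n),0)$ entries of the operators with these names. Then $b_n+j_n\in\M_{n-1}x_n\M_{n-1}$ and $[b]_\infty\le4$.

Let $e$ be the join of the $(0,0)$ entry of $1-\bigwedge e_n$, of its $(1,1)$ entry in the mixed setting, and of a projection given by Lemma \ref{size}(a) for $x$. Then $\tau(e)\lesssim1$, $R_ej=0$ and $R_eb=R_ex$. Also $\|R_ex\|_\infty\le1$, so $\|R_ex\|_q\lesssim1$ by Lemma \ref{holder}(c).

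Taking entries in Lemma \ref{stop} gives $b=b'+b''$ with $\|b'\|_2\lesssim1$ and $\|b''\|_\infty\le1$. Hence $\|b-R_eb\|_2\lesssim1$ by Lemma \ref{holder}(a). Finally, the support of $|j_n|$ is $1_{(4,\infty)}(|j_n|)$. Integrating the last estimate of Lemma \ref{stop} and using \eqref{L} gives $[j]_p\lesssim1$.
\end{proof}

\subsection{Sequences}

\begin{lemm}\label{trunc}
Let $1\le p\le2\le q\le\infty$ with $p\ne q$, and let $(X_n)$ be admissible. If $x=y+z\in\X$, then $x=y'+z'$ with $y',z'\in\X$ and
\[\|y'\|_p\lesssim\|y\|_p,\qquad\|z'\|_q\lesssim\|z\|_q+[x]_q,\]
provided the right-hand sides are finite.
\end{lemm}
\begin{proof}
Let $\N_n$ be generated by $\xi_1,\dots,\xi_n$, together with the diagonal matrices in the column setting. For the filtration $\T_n=\M_n\bar\otimes\N_n$, with $\T_0=\mathbb C1$, the differences of $Tx$ are the $x_n\otimes\xi_n$. Let $Y_n\subset L_q(\T)$ be the weak*-closed $\T_{n-1}$-bimodule generated by $x_n\otimes\xi_n$. Proposition \ref{core}(b) gives $Z$ with $dZ_n\in Y_n$ and
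\[\|Tx-Z\|_p\lesssim\|y\|_p,\qquad\|Z\|_q\lesssim\|z\|_q+[x]_q.\]
The elements $ax_nb\otimes\alpha\xi_n\beta$, with $a,b\in\M_{n-1}$ and $\alpha,\beta\in\N_{n-1}$, span a weak*-dense subspace of $Y_n$. The map $\kappa_m$ sends such an element to a multiple of $ax_nb$. This multiple is zero if $m\ne n$, by orthogonality of martingale differences in $\N$. Hence $z'=\kappa Z$ belongs to $\X$, and we take $y'=x-z'=\kappa(Tx-Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Constants may now depend on $A$. Let $x=y+z\in\X$ with $\|y\|_p,\|z\|_q\le1$, and take $b,j,e$ from Proposition \ref{dec}. The sequence
\[\gamma=x-b-j=(\mathrm{id}-R_e)\big(y+z-j-(b-R_ex)\big)\]
belongs to $\X$. By Lemma \ref{holder}(a) and \eqref{diag}, $\|\gamma\|_p\lesssim1$.

By \eqref{diag}, $[R_ex]_q\lesssim1$. The sequence $b-R_ex$ is bounded for $[\cdot]_2$ and $[\cdot]_\infty$, so $[b]_q\lesssim1$. Apply the hypothesis to each $j_n+b_n\in X_n$. We obtain $\beta,v\in\X$ with
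\[j+b=\beta+v,\qquad[\beta]_p\lesssim1,\qquad[v]_q\lesssim1.\]
The sequence $v-b=j-\beta$ is bounded for $[\cdot]_p$ and $[\cdot]_q$, hence for $[\cdot]_2$. Thus $\|v-R_ex\|_2\lesssim1$.

Let $s=\max(p,1)$ and $\lambda\ge1$. Split $v-R_ex$ between $L_s$ and $L_q$ by Lemma \ref{size}(c), add $R_ex$ to the second part, and apply Lemma \ref{trunc} to $v$. This gives $x^1,z^0\in\X$ such that, with $y^0=\gamma+\beta\in\X$,
\[x=y^0+z^0+x^1,\qquad\|y^0\|_p\lesssim1,\quad\|z^0\|_q\lesssim\lambda,\quad\|x^1\|_s\lesssim\lambda^{1-2/s}.\]
If $p\ge1$, the choice $\lambda=1$ ends the proof.

If $p<1$, then $\|x^1\|_1\lesssim1/\lambda$. By Lemma \ref{size}(c), we can fix $\lambda=\lambda(p,q,A)$ so large that $2x^1$ satisfies the assumption made on $x$. Iterating, we get
\[x=\sum_{k\ge0}2^{-k}(y^k+z^k),\qquad y^k,z^k\in\X,\quad\|y^k\|_p+\|z^k\|_q\lesssim1,\]
with termwise convergence in measure. Since $X_n\cap L_q$ is closed, $z'=\sum2^{-k}z^k$ belongs to $\X$. So does $y'=x-z'=\sum2^{-k}y^k$, and $\|y'\|_p+\|z'\|_q\lesssim1$.
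\end{proof}

\section{Applications}

We first treat adapted sequences and Hardy spaces below $p=1$. We then show that the remaining restrictions on the exponents are necessary.

\subsection{Adapted spaces}

\begin{theo}\label{ad}
For every filtration and all $0<p<q\le\infty$, the space of adapted sequences is $K(p,q)$-complemented in the column, row and mixed settings. The constant depends only on $p,q$.
\end{theo}
\begin{proof}
Apply Theorem \ref{B} to $X_n=L_0(\M_n)$ and the pair $(p,\infty)$, and then Lemma \ref{reit}.
\end{proof}

The column and row cases are due to Randrianantoanina \cite{R1}, and the mixed case with $p\ge1$ to Moyart \cite{M1}.

\subsection{Hardy spaces}

A martingale difference sequence is a sequence with $x_n\in\DD_n(L_1+L_\infty)$ for all $n$. Let $H_p(\M)$ be the closure in $L_p(\M,\ell_2)$ of the martingale difference sequences that belong to this space. For $p\ge1$, taking the closure adds nothing. The filtration is \emph{regular} with constant $\rho$ if
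\[a\le\rho\,\EE_{n-1}a\qquad(0\le a\in\M_n,\ n\ge2).\]

\begin{theo}\label{H}
In each of the column, row and mixed settings, the following are equivalent.
\begin{enumerate}
\item[(i)] The filtration is regular.
\item[(ii)] $(H_p(\M),H_q(\M))$ is $K$-closed in $(L_p(\M,\ell_2),L_q(\M,\ell_2))$ for all $0<p<q\le\infty$.
\item[(iii)] This holds for one pair with $0<p<1<q\le\infty$.
\end{enumerate}
Under {\rm(i)}, the constant in {\rm(ii)} depends only on $p,q,\rho$.
\end{theo}

For columns and rows, (i)$\Rightarrow$(ii) is close to \cite{R1}, since Hardy spaces and conditioned Hardy spaces agree for regular filtrations \cite{CRX}. The points of the theorem are the mixed setting and the converse.

\begin{proof}
Fix $n\ge2$ and write $\EE=\EE_{n-1}$. Throughout, $f\in\M_n$ is a nonzero projection of finite trace.

(i)$\Rightarrow$(ii). Put $a=(\EE f+\varepsilon)^{-1/2}f(\EE f+\varepsilon)^{-1/2}$. Then $\EE a\le1$, so $a\le\rho$ and $\tau(\EE a)=\tau(a)\le\rho\tau(f)$. Letting $\varepsilon\to0$ gives $\rk\EE f\le\rho\tau(f)$. The support of $\EE f$ lies in $\M_{n-1}$ and dominates $f$. Hence $\rk\EE(vf)\le\rho\tau(f)$ for $v\in(L_1+L_\infty)(\M_n)$. As $\EE$ is contractive on $L_\infty$, we get $\mu_{\rho t}(\EE v)\le\mu_t(v)$, and so
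\[\|\EE v\|_p\le\rho^{1/p}\|v\|_p.\]
Applying $\mathrm{id}-\EE$ to a decomposition shows that the spaces $X_n=\DD_n(L_1+L_\infty)$ are uniformly $K(p,\infty)$-complemented; for $n=1$ this is trivial. Theorem \ref{B} and Lemma \ref{reit} give the inequality between $K$-functionals for martingale difference sequences. It extends to $H_p+H_q$ by density.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Apply $K$-closedness to the sequence whose only nonzero term is $x_n=f-\EE f$, with $t=\|f\|_p/\|\EE f\|_q$. With constants depending on that in (iii), we obtain
\[f-\EE f=y+z,\qquad\|y\|_p\lesssim\|f\|_p,\quad\|z\|_q\lesssim\|\EE f\|_q,\quad\EE z=0.\]
The operator $u=f-y=\EE f+z$ belongs to $L_p\cap L_q\subset L_1$, and $\EE u=\EE f$. Define $\theta\in(0,1)$ by $1=(1-\theta)/p+\theta/q$. Then
\[\tau(f)\le\|u\|_1\le\|u\|_p^{1-\theta}\|u\|_q^\theta\lesssim\tau(f)\,\|\EE f\|_\infty^{\theta(1-1/q)}.\]
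So $\|\EE f\|_\infty\ge c>0$, uniformly in $f$ and $n$.

We finish with an argument of Pimsner and Popa \cite{PP}. By spectral calculus and semifiniteness, $\|\EE a\|_\infty\ge c\|a\|_\infty$ for all $0\le a\in\M_n$. Applied to $(\EE a+\varepsilon)^{-1/2}a(\EE a+\varepsilon)^{-1/2}$, this gives $a\le c^{-1}(\EE a+\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

For $p=1$, the bound on $\EE$ in the first part needs no regularity. That argument then reproves Moyart's theorem, with constants that we have allowed to depend on the exponents.

\subsection{The range of exponents}

The examples below are commutative, so the three settings agree up to constants. We construct finite filtrations with unbounded constants. To obtain a single example, take their disjoint union, start from the functions that are constant on each piece, and run the finite filtrations one after another.

\begin{prop}\label{range}
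Let $0<p<q\le\infty$.
\begin{enumerate}
\item[(a)] If $p<1$, then $(H_p,H_q)$ fails to be $K$-closed for some filtration.
\item[(b)] If $q<2$ or $p>2$, the conclusion of Theorem \ref{B} fails, even for bimodules $X_n$ that are ranges of projections uniformly bounded on $L_p$ and $L_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $s=1$ in (a). In (b), put $s=q$ if $q<2$, and $s=p$ if $p>2$. Choose $r\in(p,q)$ such that $s$ lies strictly between $r$ and $2$. For large $N$, define $\varepsilon$ and $M$ by
\[M=\varepsilon^{-1/s},\qquad M(N\varepsilon)^{1/r}=\sqrt N.\]
Then $\varepsilon=N^{-\nu}$ with $\nu=\frac{1/r-1/2}{1/r-1/s}>1$, so $N\varepsilon\to0$.

Let $A_1,\dots,A_N$ be independent events of probability $\varepsilon$, with their natural filtration. Put $x_n=1-M1_{A_n}$ and $X_n=\M_{n-1}x_n$. In case (a), $X_n$ consists of all $\M_n$-measurable functions of conditional mean zero.

For case (b), write an element of $\M_n$ as $v=v^01_{A_n^c}+v^11_{A_n}$ with $v^0,v^1\in\M_{n-1}$. We have $\|x_n\|_t\approx1+M\varepsilon^{1/t}$. So the projection $v\mapsto v^0x_n$ is uniformly bounded on $L_t$ for $t\le s$, and the projection $v\mapsto v^1x_n/(1-M)$ is uniformly bounded on $L_t$ for $t\ge s$.

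In both cases, let $y_n=-M1_{A_n}$ and $z_n=1$. Then
\[\|y\|_p\lesssim M(N\varepsilon)^{1/p}=o(\sqrt N),\qquad\|z\|_q=\sqrt N.\]
Suppose that $x=y'+z'$ in $\X$ with $\|y'\|_p=o(\sqrt N)$. On $B_{n-1}=\bigcap_{k<n}A_k^c$ we have $y'_n=c_nx_n$ for a scalar $c_n$. The event $B_N$ has probability at least $1/2$, so $\sum|c_n|^2=o(N)$. Thus $|z'_n|\ge(M-1)/2$ on $B_{n-1}\cap A_n$ for at least half of the indices. These events are disjoint and have probability at least $\varepsilon/2$. Hence
\[\|z'\|_q/\sqrt N\gtrsim(N\varepsilon)^{1/q-1/r}\longrightarrow\infty.\qedhere\]
\end{proof}

\subsection{Two filtrations}

Example 2 of \cite{M1} concerns two filtrations with commuting conditional expectations, such that each algebra of either filtration lies in an algebra of the other. Sets $I^{(0)},I^{(1)}$ are given, with $\DD_i^{(0)}\DD_j^{(1)}=0$ for $i\in I^{(0)}$ and $j\in I^{(1)}$. Put
\[\QQ_p=\{x\in L_p(\M)\ \mid\ \DD^{(0)}_ix=\DD^{(1)}_jx=0\text{ for }i\in I^{(0)},\ j\in I^{(1)}\}.\]
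It is proved there that $(\QQ_p,\QQ_q)$ is $K$-closed for $1<p,q\le\infty$. The case $p=1$ is left undecided.

\begin{theo}\label{two}
There are commutative data as above such that $(\QQ_1,\QQ_q)$ is not $K$-closed in $(L_1,L_q)$ for any $1<q\le\infty$.
\end{theo}
\begin{proof}
Fix $n$, and choose $R\ge2$ with $2^{n+2}(n+1)R^{-1/n}\le1/2$. We build a finite example whose constant is at least of order $n$ whenever $q'\le n$.

\emph{The filtrations.} To the binary words $\sigma$ of length $|\sigma|\le n$, attach integer powers $m_\sigma,t_\sigma$ of $R$ such that $m_\emptyset=1$ and
\[m_\sigma<m_{\sigma0}<t_{\sigma0}<m_{\sigma1}<t_{\sigma1}<t_\sigma\qquad(|\sigma|<n).\]
List the words as $\sigma_1=\emptyset,\sigma_2,\dots$ by decreasing $t_\sigma$. Each word $\sigma\ne\emptyset$ comes after its parent $\sigma^-$.

A particle starts at $\emptyset$. At time $2j-1\ge3$, if it is at $\sigma=\sigma_j$, it survives with probability $m_{\sigma^-}/m_\sigma$ and is killed otherwise. At time $2j$, if it is alive at $\sigma_j$ and $|\sigma_j|<n$, it moves to a child chosen by a fair coin. So it survives at $\sigma$ with probability $2^{-|\sigma|}/m_\sigma$. Let $(\mathcal F_i)$ be the filtration of this process. Its differences at time $2j-1$ are the multiples of $d_{\sigma_j}$, where $d_\emptyset=1$ and
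\[d_\sigma=m_\sigma1_{\{\text{survives at }\sigma\}}-m_{\sigma^-}1_{\{\text{reaches }\sigma\}}.\]
Note that $2^{-n-1}m_\sigma^{1/q'}\le\|d_\sigma\|_q\le2m_\sigma^{1/q'}$.

Let $\mathcal G=L_\infty[0,t_\emptyset]$. Let $\mathcal G_j$ be generated by the intervals $[0,t_{\sigma_i}]$, $i\le j$, and put $\mathcal G_j=\mathcal G$ once the list is exhausted. Define
\[\M^{(0)}_i=\mathcal F_i\otimes\mathcal G,\qquad\M^{(1)}_{2j-1}=\mathcal F_{2j-1}\otimes\mathcal G_j,\qquad\M^{(1)}_{2j}=\mathcal F_{2j}\otimes\mathcal G_{j+1}.\]
These filtrations commute. Let $I^{(0)}$ consist of the even integers and $I^{(1)}$ of the odd integers $\ge3$. The orthogonality condition holds because
\[\DD^{(0)}_{2i}=\DD^{\mathcal F}_{2i}\otimes\mathrm{id},\qquad\DD^{(1)}_{2j-1}=\DD^{\mathcal F}_{2j-1}\otimes\EE^{\mathcal G}_j.\]
The elements of $\QQ_p$ are the sums $\sum d_\sigma\otimes\rho_\sigma$ in $L_p$ with $\EE^{\mathcal G}_j\rho_{\sigma_j}=0$ for $j\ge2$.

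\emph{The function.} Let
\[y=\sum_\sigma d_\sigma\otimes1_{[0,1]},\qquad z=-\sum_{\sigma\ne\emptyset}d_\sigma\otimes t_\sigma^{-1}1_{[0,t_\sigma]}.\]
Then $y+z\in\QQ_1$. Since $y\ge0$, we have $\|y\|_1=1$. Also $\|z\|_q\le2^{n+2}R^{-1/q'}\le1$.

Suppose that $y+z=y'+z'$, where $y'\in\QQ_1$ and $z'\in\QQ_q$ have norms at most $A\le n$. Write
\[g=y-y'=z'-z=\sum_\sigma d_\sigma\otimes\rho_\sigma.\]
Then $\|g\|_1,\|g\|_q\le A+1$, and $\int_0^{t_\sigma}\rho_\sigma=1$ for $\sigma\ne\emptyset$. As $d_\sigma\otimes\rho_\sigma$ is a martingale difference of $g$, we have $\|d_\sigma\|_q\|\rho_\sigma\|_q\le2(n+1)$. H\"older's inequality now gives
\[\Big|\int_0^{t_{\sigma0}}\rho_{\sigma1}\Big|\le2^{n+2}(n+1)(t_{\sigma0}/m_{\sigma1})^{1/q'}\le\frac12.\]
Therefore $\|\rho_{\sigma0}-\rho_{\sigma1}\|_1\ge1/2$ whenever $|\sigma|<n$.

For $i\in\{0,1\}$, the particle is killed at $\sigma i$ with probability at least $2^{-|\sigma|-2}/m_\sigma$. On this event $g=g_\sigma-m_\sigma\rho_{\sigma i}$, for a function $g_\sigma$ that does not depend on $i$. All these events are disjoint. By the triangle inequality,
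\[A+1\ge\|g\|_1\ge\sum_{|\sigma|<n}2^{-|\sigma|-2}\|\rho_{\sigma0}-\rho_{\sigma1}\|_1\ge\frac n8.\qedhere\]
\end{proof}

\section*{Concluding remarks}

In the last example, each difference for the first filtration is constrained to the range of a uniformly bounded projection. These ranges are not bimodules over the preceding algebra. So the bimodule assumption cannot be dropped from Theorem \ref{A}.

One case of the problem of exponents for Hardy spaces is only partly settled. For $0<p<q\le1$, the couple $(H_p,H_q)$ is $K$-closed for regular filtrations by Theorem \ref{H}, and not for all filtrations by Proposition \ref{range}. We do not characterise the filtrations for which it is $K$-closed.

\end{document}
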